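\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand\Par{\operatorname{Par}}
\newcommand\Leb{\operatorname{Leb}}
\newcommand\ad{\operatorname{ad}}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathcal{E}}
\newcommand\vx{\bm{x}}
\newcommand\va{\bm{\alpha}}
\newcommand\vb{\bm{\beta}}
\newcommand\lm{{\lambda/\mu}}
\newcommand\res[1]{\left\langle #1\right\rangle}

\title[Positive specializations of dual Grothendieck polynomials]{Positive specializations of dual stable Grothendieck polynomials and the Martin boundary of the corner growth model}
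\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We classify the specializations of the ring of symmetric functions that are
  nonnegative on all dual stable Grothendieck polynomials, and likewise for the
  dual canonical polynomials with parameters \( \alpha<\beta \). Besides two
  sequences of Edrei--Thoma type, the answer involves an arbitrary finite
  measure on an interval. The Edrei--Thoma theorem is recovered by shrinking the
  interval to a point. We then show that these specializations are exactly the
  minimal nonnegative eigenfunctions of the corner growth model, that is, of
  TASEP with step initial condition. This determines the minimal Martin boundary
  of that process for every eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of positive specializations}

A \emph{specialization} of the real algebra \( \Lambda \) of symmetric functions
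is an algebra homomorphism \( \rho:\Lambda\to\RR \). The Edrei--Thoma theorem
\cite{ASW,Edrei,Thoma} states that \( \rho \) is nonnegative on every Schur
function \( s_\lambda \) if and only if
\begin{equation}\label{eq:ET}
  \sum_{k\ge0}\rho(h_k)z^k=e^{\gamma z}\prod_{i\ge1}\frac{1+b_iz}{1-a_iz}
\end{equation}
for some \( \gamma,a_i,b_i\ge0 \) with \( \sum_i(a_i+b_i)<\infty \). The same
parameters describe the totally nonnegative triangular Toeplitz matrices, the
extreme characters of the infinite symmetric group, and the boundary of Young's
lattice \cite{VK}. The analogous problem was solved for Jack polynomials by
Kerov, Okounkov, and Olshanski \cite{KOO} and for Macdonald polynomials by
Matveev \cite{Matveev}. In \( K \)-theory, Yeliussizov \cite{Yel20} solved it for
the stable Grothendieck polynomials \( G_\lambda \) of \cite{Buch}, and Marberg
\cite{Marberg} studied the shifted case. In these classifications the parameters
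are discrete sequences together with finitely many constants.

The basis dual to \( \{G_\lambda\} \) consists of the dual stable Grothendieck
polynomials \( g_\lambda \) of Lam and Pylyavskyy \cite{LP}, which are generating
functions for reverse plane partitions. Yeliussizov \cite{Yel17} deformed them
with two parameters. Hwang, Jang, Kim, Song, and Song \cite{HJKSS} introduced the
refinement \( g_\lambda(\vx;\va,\vb) \) with two parameter sequences, proved a
Jacobi--Trudi-like formula and Schur positivity for it, and asked about
probabilistic models. The dual polynomials are now known to govern last-passage
percolation and the totally asymmetric simple exclusion process (TASEP); see
\cite{YelLPP,MS,IMS}.

Specializations that are nonnegative on all \( g_\lambda \) are considered in
\cite{Yel20}, but to our knowledge they have not been classified. One difficulty
is that the structure constants of \( \{g_\lambda\} \) have both signs, as in
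\( g_{(1)}^2=g_{(2)}+g_{(1,1)}-g_{(1)} \). Thus the usual link between positive
specializations and extreme harmonic functions, the ring theorem of Kerov and
Vershik, is not available. In this paper we obtain the classification, find that
it has a continuous part with no counterpart in \eqref{eq:ET}, and establish the
link with harmonic functions by another method.

\subsection{Main results}

\begin{thm}\label{thm:main}
  A specialization \( \rho \) satisfies \( \rho(g_\lambda)\ge0 \) for all
  partitions \( \lambda \) if and only if
  \[
    \sum_{k\ge0}\rho(h_k)z^k
    =\exp\left(\int_{[0,1]}\frac{z\,d\sigma(s)}{1-sz}\right)
    \prod_{i\ge1}\frac{(1-z)(1+b_iz)}{1-(1+a_i)z}
  \]
  for a finite positive Borel measure \( \sigma \) on \( [0,1] \) and summable
  sequences \( a_1\ge a_2\ge\dots\ge0 \) and \( b_1\ge b_2\ge\dots\ge0 \). The
  measure and the two sequences are determined by \( \rho \).
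\end{thm}

The three kinds of parameters can be combined into one measure on the real line.
Let \( \Leb[b,a] \) denote Lebesgue measure restricted to \( [b,a] \).

\begin{defn}\label{def:adm}
  Let \( \alpha<\beta \). A measure is \emph{\( [\alpha,\beta] \)-admissible} if
  it has the form
  \[
    \xi=\sigma+\sum_{i\ge1}\Leb[\beta,\beta+a_i]+\sum_{i\ge1}\Leb[\alpha-b_i,\alpha],
  \]
  where \( \sigma \) is a finite positive measure on \( [\alpha,\beta] \) and
  \( (a_i) \), \( (b_i) \) are summable nonnegative sequences. We shorten
  ``\( [0,1] \)-admissible'' to \emph{admissible}. We write \( \rho_\xi \) for the
  specialization whose values on the power sums are
  \( \rho_\xi(p_k)=k\int s^{k-1}\,d\xi(s) \).
\end{defn}

Let \( g_\lambda^{[\alpha,\beta]} \) be the polynomial
\( g_\lambda(\vx;\va,\vb) \) of \cite{HJKSS} with all \( \alpha_j=\alpha \) and
all \( \beta_i=\beta \). This is the dual canonical polynomial
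\( g_\lambda^{(-\alpha,\beta)} \) of \cite{Yel17}. In particular,
\( g_\lambda^{[0,1]}=g_\lambda \) and \( g_\lambda^{[0,0]}=s_\lambda \).

\begin{cor}\label{cor:canonical}
  For \( \alpha<\beta \), the specializations that are nonnegative on all
  \( g_\lambda^{[\alpha,\beta]} \) are exactly the \( \rho_\xi \) with \( \xi \)
  an \( [\alpha,\beta] \)-admissible measure.
\end{cor}

Our proof does not use the Edrei--Thoma theorem. It yields that theorem as a
limiting case, in which \( \sigma \) becomes the single number \( \gamma \); see
Remark~\ref{rem:ET}.

The \emph{corner growth model} \cite{Rost} is the continuous-time Markov chain on
partitions in which every addable cell is added at rate \( 1 \). Its generator is
\[
  L\varphi(\lambda)=\sum_{\nu=\lambda+\square}\bigl(\varphi(\nu)-\varphi(\lambda)\bigr).
\]
Started at \( \emptyset \), it is TASEP with step initial condition. Our second
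theorem describes all its nonnegative eigenfunctions, and hence all its Doob
transforms by eigenfunctions. Let \( \Xi_m \) be the set of admissible measures
of total mass \( m \), with the topology of convergence of moments.

\begin{thm}\label{thm:martin}
  Let \( \theta\in\RR \). The equation \( L\varphi=\theta\varphi \) has a nonzero
  solution \( \varphi\ge0 \) if and only if \( \theta\ge-1 \). In this case
  \( \Xi_{\theta+1} \) is compact, and the nonnegative solutions are exactly the
  functions
  \[
    \varphi(\lambda)=\int_{\Xi_{\theta+1}}\rho_\xi(g_\lambda)\,d\omega(\xi),
  \]
  where \( \omega \) is a finite positive measure, uniquely determined by
  \( \varphi \). In particular, \( \Xi_{\theta+1} \) is the minimal Martin
  boundary for the eigenvalue \( \theta \).
\end{thm}

For example, \( \xi=\Leb[0,1] \) gives the constant function \( 1 \). This
function is therefore minimal, and so bounded harmonic functions are constant.
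Nevertheless, every probability measure on \( [0,1] \) gives a different minimal
harmonic function. For \( \xi=\Leb[b,a] \) with \( 0\le b<a\le1 \) we get
\( \varphi(\lambda)=(a-b)a^{\lambda_1-1}(1-b)^{\ell(\lambda)-1} \) for
\( \lambda\ne\emptyset \), and the Doob transform changes only the rates in the
first row and column. For \( \xi=k\Leb[0,1] \) with \( k \) a positive integer,
\( \varphi(\lambda) \) counts the reverse plane partitions of shape \( \lambda \)
with entries at most \( k \).

The main work is to produce the measure \( \sigma \). The values of \( \rho \) on
rectangular shapes give a nonnegative array on a quadrant whose sum is the same
on every antidiagonal. A discrete Monge--Amp\`ere equation forces this mass to
spread out. After it has spread out, a nonlinear recursion becomes nearly linear,
and it yields the inequalities of the Hausdorff moment problem.

Several tools come from earlier work. The removal of poles in
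Section~\ref{sec:poles} adapts the argument of Aissen, Schoenberg, and Whitney
\cite{ASW}. The relations in Section~\ref{sec:rect} are instances of the
classical Christoffel and Geronimus transformations, which underlie the discrete
Toda lattice; for a different use of the Toda lattice in total positivity, see
\cite{Rietsch}. Proposition~\ref{prop:disp} is modeled on the interaction
Morawetz inequalities for dispersive equations \cite{CKSTT}.
Section~\ref{sec:martin} uses the ergodic method of \cite{VK} and a coupling
argument of zero--two law type \cite{Derriennic}.

Section~\ref{sec:prelim} collects the identities for \( g_\lambda \) that we
need, and Section~\ref{sec:exist} constructs the specializations in
Theorem~\ref{thm:main}. Section~\ref{sec:rect} studies rectangular shapes through
orthogonal polynomials. In Section~\ref{sec:class} we complete the proof of
Theorem~\ref{thm:main}, and in Section~\ref{sec:martin} we prove
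Theorem~\ref{thm:martin}. Section~\ref{sec:further} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and specializations}

We follow \cite{Macdonald} for partitions and symmetric functions. Let
\( \Par_n \) be the set of partitions with at most \( n \) parts, let \( (N^M) \)
be the rectangle with \( M \) rows of length \( N \), and let \( \ad(\lambda) \)
be the number of addable cells of \( \lambda \). Note that
\( 1\le\ad(\lambda)\le1+\sqrt{2|\lambda|} \).

We identify a specialization \( \rho \) with the formal series
\[
  H=H(u)=\sum_{k\ge0}\rho(h_k)u^{-k}\in1+u^{-1}\RR[[u^{-1}]],
\]
and write \( f[H]=\rho(f) \) for \( f\in\Lambda \). Rational functions of \( u \)
are always expanded in powers of \( u^{-1} \). The coefficient of \( u^{-1} \) in
a series \( w\in\RR((u^{-1})) \) is denoted by \( \res{w} \). Adding a variable
with value \( x \) multiplies \( H \) by \( u/(u-x) \), and we set
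\( J=u/(u-1) \). The specialization \( \rho_\xi \) corresponds to
\[
  H_\xi=\exp\int\frac{d\xi(s)}{u-s}.
\]
In particular, \( H_{\Leb[b,a]}=(u-b)/(u-a) \) and \( h_1[H_\xi]=\xi(\RR) \).

We call \( H \) \emph{positive} if \( g_\lambda[H]\ge0 \) for all \( \lambda \).
A coefficientwise limit of positive series is positive.

\subsection{Dual canonical stable Grothendieck polynomials}

In our notation, the Jacobi--Trudi-like formula \cite[Theorem~1.3]{HJKSS} reads
\begin{equation}\label{eq:JT}
  g_\lambda^{[\alpha,\beta]}[H]
  =\det\left(\res{H\,(u-\alpha)^{\lambda_i-1}(u-\beta)^{1-i}u^{j-1}}\right)_{i,j=1}^n
  \qquad(n\ge\ell(\lambda)).
\end{equation}
A row with \( \lambda_i=0 \) has \( 1 \) on the diagonal and zeros to its left, so
the choice of \( n \) does not matter. Since \( g_\lambda \) is \( s_\lambda \)
plus terms of lower degree, \( \{g_\lambda\} \) is a basis of \( \Lambda \). Note
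also that \( g_{(k)}=h_k \).

In \eqref{eq:JT} we may replace \( u^{j-1} \) by any monic polynomial of degree
\( j-1 \). Changing variables in the residues therefore gives, for
\( \kappa>0 \) and \( t\in\RR \),
\begin{equation}\label{eq:affine}
  g_\lambda^{[t+\kappa\alpha,\,t+\kappa\beta]}[H]
  =\kappa^{|\lambda|}\,g_\lambda^{[\alpha,\beta]}[H(t+\kappa u)].
\end{equation}

We use two results of Yeliussizov \cite{Yel17}. First, the standard involution of
\( \Lambda \), which replaces \( H(u) \) by \( 1/H(-u) \), sends
\( g_\lambda^{[\alpha,\beta]} \) to \( g_{\lambda'}^{[-\beta,-\alpha]} \); see also
\cite[Theorem~1.7]{HJKSS}. Together with \eqref{eq:affine}, this gives
\begin{equation}\label{eq:transpose}
  g_{\lambda'}[H]=g_\lambda[H^*],\qquad\mbox{where } H^*(u)=1/H(1-u).
\end{equation}
Second, there is the branching rule
\[
  g_\lambda^{[\alpha,\beta]}\Bigl[H\,\frac{u}{u-x}\Bigr]
  =\sum_{\mu\subseteq\lambda}x^k(x-\alpha)^{c-k}\beta^{r-k}
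  (\beta-\alpha)^{|\lm|-r-c+k}\,g_\mu^{[\alpha,\beta]}[H],
\]
where \( r \), \( c \), and \( k \) are the numbers of nonempty rows, nonempty
columns, and edge-connected components of \( \lm \). Taking
\( [\alpha,\beta]=[-b,1-b] \) and \( x=a-b \), and using \eqref{eq:affine}, we
obtain
\begin{equation}\label{eq:branch}
  g_\lambda\Bigl[H\,\frac{u-b}{u-a}\Bigr]
  =\sum_{\mu\subseteq\lambda}(a-b)^k\,a^{c-k}(1-b)^{r-k}\,g_\mu[H].
\end{equation}
The case \( (a,b)=(1,0) \) is
\begin{equation}\label{eq:sum}
  g_\lambda[HJ]=\sum_{\mu\subseteq\lambda}g_\mu[H].
\end{equation}

The following Pieri rule is known. We include its short proof.

\begin{lem}\label{lem:pieri}
  We have
  \( (h_1-1)g_\lambda=\sum_{\nu=\lambda+\square}(g_\nu-g_\lambda) \).
\end{lem}
\begin{proof}
  Take \( n>\ell(\lambda) \) and let \( f_i=Hu^{\lambda_i-1}(u-1)^{1-i} \). We
  compute in two ways the sum over \( i \) of the determinants obtained from
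  \( \det(\res{f_iu^{j-1}}) \) by replacing \( f_i \) with \( uf_i \). If row
  \( i \) has an addable cell, the \( i \)th term is the corresponding
  \( g_\nu \). Otherwise \( uf_i=f_i+f_{i-1} \), and the term is \( g_\lambda \).
  So the sum is \( \sum_\nu g_\nu+(n-\ad(\lambda))g_\lambda \).

  The same sum is obtained by inserting the factor \( u \) in one column at a
  time. Then only the last column contributes. The resulting determinant has last
  row \( (0,\dots,0,h_1+n-1) \), so it equals \( (h_1+n-1)g_\lambda \).
\end{proof}

\section{Construction of positive specializations}\label{sec:exist}

\begin{prop}\label{prop:exist}
  If \( \xi \) is admissible, then \( H_\xi \) is positive.
\end{prop}
\begin{proof}
  The series \( 1 \) is positive, since \( g_\lambda[1]=0 \) for
  \( \lambda\ne\emptyset \) by \eqref{eq:JT}. By \eqref{eq:branch},
  multiplication by \( H_{\Leb[b,a]} \) preserves positivity whenever
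  \( b\le a \), \( a\ge0 \), and \( b\le1 \). So it suffices to approximate the
  moments of \( \xi \) by those of finite sums of such measures \( \Leb[b,a] \).
  To do this, truncate the two series in Definition~\ref{def:adm}, approximate
  \( \sigma \) by a measure with finite support in \( [0,1] \), and approximate
  an atom of mass \( \gamma \) at \( s \) by \( k\Leb[s,s+\gamma/k] \) with
  \( k \) a large integer.
\end{proof}

With \( z=u^{-1} \), the series in Theorem~\ref{thm:main} is \( H_\xi \). It
determines the moments of the compactly supported measure \( \xi \), hence
\( \xi \) itself, and hence \( \sigma \) and the two decreasing sequences. It
remains to prove that every positive series is of this form.

\section{Rectangular shapes and orthogonal polynomials}\label{sec:rect}

In this section we fix a positive series \( H \), put \( m=h_1[H] \), and factor
\( H \) approximately along the antidiagonals of a quadrant. For \( N,M\ge0 \),
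define
\[
  U(N,M)=g_{(N^M)}[H],\quad T(N,M)=g_{(N^M)}[HJ],\quad V(N,M)=g_{(N^M)}[HJ^2].
\]
All three equal \( 1 \) if \( NM=0 \). We have \( U\ge0 \), and \eqref{eq:sum}
shows that \( T\ge1 \), \( V\ge1 \), and \( T \) is weakly increasing in each
argument.

For a series \( w \), let \( \tau_k(w)=\det(\res{u^{k-i+j-1}w})_{i,j=1}^k \), and
let \( w_{N,M}=Hu^N(u-1)^{-M} \). Row operations in \eqref{eq:JT} give
\begin{equation}\label{eq:hankel}
  \begin{gathered}
    \tau_M(w_{N,M})=T(N,M),\qquad \tau_M(w_{N+1,M+1})=V(N,M),\\
    \tau_{M+1}(w_{N,M})=U(N+1,M+1).
  \end{gathered}
\end{equation}

Say that a polynomial \( f \) is \emph{\( k \)-orthogonal for \( w \)} if
\( \res{fu^jw}=0 \) for \( 0\le j<k \). We recall the basic facts on formal
orthogonal polynomials \cite[Chapter~I]{Chihara}. If \( \tau_k(w)\ne0 \), then the
\( k \)-orthogonal polynomials of degree at most \( k \) are the multiples of a
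unique monic polynomial \( \pi \) of degree \( k \), and
\[
  \pi(x)=\frac{\tau_k((x-u)w)}{\tau_k(w)},\qquad
  \res{\pi u^kw}=(-1)^k\frac{\tau_{k+1}(w)}{\tau_k(w)}.
\]
Let \( P_{N,M} \) and \( Q_{N,M} \) be these monic polynomials of degree \( M \)
for \( w_{N,M} \) and \( w_{N+1,M+1} \), respectively. By \eqref{eq:hankel},
\begin{align}
  \label{eq:val0}
  P_{N,M}(0)&=(-1)^M\frac{T(N+1,M)}{T(N,M)},&
  Q_{N,M}(0)&=(-1)^M\frac{V(N+1,M)}{V(N,M)},\\
  \label{eq:val1}
  P_{N,M}(1)&=(-1)^M\frac{U(N+1,M)}{T(N,M)},&
  Q_{N,M}(1)&=(-1)^M\frac{T(N+1,M)}{V(N,M)},
\end{align}
and
\begin{equation}\label{eq:norm}
  \begin{aligned}
    \res{P_{N,M}u^Mw_{N,M}}&=(-1)^M\,U(N+1,M+1)/T(N,M),\\
    \res{Q_{N,M}u^Mw_{N+1,M+1}}&=(-1)^M\,T(N+1,M+1)/V(N,M).
  \end{aligned}
\end{equation}

\begin{lem}\label{lem:rel}
  For \( N,M\ge0 \), we have
  \begin{align}
    \label{eq:R1} (u-1)P_{N+1,M}&=P_{N+1,M+1}+\eta_{N,M}\,Q_{N,M},\\
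    \label{eq:R2} P_{N,M+1}&=P_{N+1,M+1}-\varepsilon_{N,M}\,Q_{N,M},\\
    \label{eq:R3} uQ_{N+1,M}&=P_{N+1,M+1}+c_{N+1,M}\,Q_{N,M},\\
    \label{eq:R4} Q_{N,M+1}&=P_{N+1,M+1}-d_{N,M+1}\,Q_{N,M}.
  \end{align}
  The four coefficients are nonnegative. With
  \( \kappa=V(N,M)/T(N+1,M+1) \), they are
  \begin{align*}
    \eta_{N,M}&=\kappa\,\frac{U(N+2,M+1)}{T(N+1,M)},&
    \varepsilon_{N,M}&=\kappa\,\frac{U(N+1,M+2)}{T(N,M+1)},\\
    c_{N+1,M}&=\kappa\,\frac{T(N+2,M+1)}{V(N+1,M)},&
    d_{N,M+1}&=\kappa\,\frac{T(N+1,M+2)}{V(N,M+1)}.
  \end{align*}
  Moreover, \( uQ_{0,M}-P_{0,M+1} \) is a constant.
\end{lem}
\begin{proof}
  Let \( w=w_{N+1,M+1} \). Since
  \[
    (u-1)w=w_{N+1,M},\quad w=uw_{N,M+1},\quad uw=w_{N+2,M+1},\quad w=(u-1)w_{N+1,M+2},
  \]
  each of the four left hand sides \( f \) is monic of degree \( M+1 \) and
  \( M \)-orthogonal for \( w \). Hence \( f-P_{N+1,M+1} \) is a multiple of
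  \( Q_{N,M} \). The multiplier is \( \res{fu^Mw}/\res{Q_{N,M}u^Mw} \), which we
  read off from \eqref{eq:norm}.

  The polynomial \( f=uQ_{0,M}-P_{0,M+1} \) has degree at most \( M \) and is
  \( M \)-orthogonal for \( w_{0,M+1}=u^{-M-1}+\cdots \). Thus
  \( fw_{0,M+1}=O(u^{-M-1}) \), so \( f \) is a constant.
\end{proof}

\begin{lem}\label{lem:bilinear}
  For \( N,M\ge0 \), we have
  \begin{multline}\label{eq:B1}
    T(N+1,M+1)T(N,M)-T(N+1,M)T(N,M+1)\\=U(N+1,M+1)V(N,M).
  \end{multline}
  For \( N,M\ge1 \), we have
  \begin{align}
    \label{eq:B2} T(N,M)^2-T(N+1,M)T(N-1,M)&=U(N,M+1)V(N,M-1),\\
    \label{eq:B3} T(N,M)^2-T(N,M+1)T(N,M-1)&=U(N+1,M)V(N-1,M).
  \end{align}
\end{lem}
\begin{proof}
  Evaluate \eqref{eq:R3} at \( u=1 \), \eqref{eq:R2} at \( u=0 \), and
  \eqref{eq:R4} at \( u=1 \), using \eqref{eq:val0} and \eqref{eq:val1}. After
  clearing denominators we obtain \eqref{eq:B1} at \( (N+1,M) \), and
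  \eqref{eq:B2} and \eqref{eq:B3} at \( (N+1,M+1) \). The case \( N=0 \) of
  \eqref{eq:B1} follows from \eqref{eq:sum}.
\end{proof}

Put \( \psi_{N,M}=\eta_{N,M}+\varepsilon_{N,M} \). Subtracting \eqref{eq:R2} from
\eqref{eq:R1} gives
\begin{equation}\label{eq:R5}
  (u-1)P_{N+1,M}=P_{N,M+1}+\psi_{N,M}\,Q_{N,M}.
\end{equation}
Setting \( u=1 \) and using \eqref{eq:B1}, we find
\begin{equation}\label{eq:psi}
  1+\psi_{N,M}=\frac{T(N+1,M+1)\,T(N,M)}{T(N+1,M)\,T(N,M+1)}.
\end{equation}
We also set \( c_{0,M}=d_{N,0}=0 \) and
\[
  S_{N,M}=\frac{Q_{N,M}}{P_{N,M+1}}=u^{-1}+O(u^{-2}),\qquad
  \hat S_{N,M}=\frac{S_{N,M}}{1+\varepsilon_{N,M}S_{N,M}}.
\]

\begin{prop}\label{prop:factor}
  The following hold.
  \begin{enumerate}
  \item For every \( n\ge0 \), we have \( \sum_{N+M=n}\psi_{N,M}=m \) and
    \[
      \log H=\sum_{N+M=n}\log(1+\psi_{N,M}S_{N,M})+O(u^{-n-2}).
    \]
  \item We have \( 0\le\varepsilon_{N,M}\le\psi_{N,M}\le m \) and
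    \( 0\le c_{N,M},d_{N,M}\le1+m \).
  \item We have \( uS_{0,M}=1+O(u^{-M-1}) \) and
    \begin{align}
      \label{eq:S1} uS_{N,M}&=1+c_{N,M}\,\hat S_{N-1,M}\qquad(N\ge1),\\
      \label{eq:S2} \frac{(u-1)S_{N,M}}{1+\psi_{N,M}S_{N,M}}&=1-d_{N,M}\,\hat S_{N,M-1},
    \end{align}
    where the last term is omitted if \( M=0 \).
  \item If \( N+M\ge k-1 \), then the coefficient of \( u^{-k} \) in
    \( S_{N,M} \) is bounded in absolute value by a constant depending only on
    \( k \) and \( m \).
  \end{enumerate}
\end{prop}
\begin{proof}
  (1) By \eqref{eq:R5}, \( 1+\psi_{N,M}S_{N,M}=(u-1)P_{N+1,M}/P_{N,M+1} \). The
  product over \( N+M=n \) telescopes to \( (u-1)^{n+1}/P_{0,n+1} \).
  Orthogonality gives \( P_{0,n+1}H(u-1)^{-n-1}=1+O(u^{-n-2}) \), which proves the
  formula for \( \log H \). Its coefficient of \( u^{-1} \) gives the sum of the
  \( \psi_{N,M} \).

  (2) The first chain of inequalities follows from (1). For the second, let
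  \( (N,M)\ne(0,0) \), and let \( s(f) \) be the coefficient of
  \( u^{\deg f-1} \) in \( f \). Lemma~\ref{lem:rel} gives
  \[
    s(P_{N,M+1})+c_{N,M}=s(Q_{N,M})=s(P_{N+1,M})-d_{N,M},
  \]
  and \eqref{eq:R5} gives \( s(P_{N+1,M})-s(P_{N,M+1})=1+\psi_{N,M} \). Hence
  \( c_{N,M}+d_{N,M}=1+\psi_{N,M} \).

  (3) The first claim follows from the last sentence of Lemma~\ref{lem:rel}. By
  \eqref{eq:R2}, \( \hat S_{N,M}=Q_{N,M}/P_{N+1,M+1} \). By \eqref{eq:R5}, the
  left hand side of \eqref{eq:S2} is \( Q_{N,M}/P_{N+1,M} \). Now \eqref{eq:S1} and
  \eqref{eq:S2} follow on dividing \eqref{eq:R3} and \eqref{eq:R4} by
  \( P_{N+1,M+1} \) and shifting indices.

  (4) We use induction on \( k \), the case \( k=1 \) being clear. Let
  \( k\ge2 \). If \( N=0 \), the coefficient is zero by (3). If \( N\ge1 \), then
  \eqref{eq:S1} expresses it as a fixed polynomial in \( c_{N,M} \),
  \( \varepsilon_{N-1,M} \), and the first \( k-1 \) coefficients of
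  \( S_{N-1,M} \).
\end{proof}

\section{Classification of positive specializations}\label{sec:class}

Let \( H \) be positive. By \eqref{eq:B2}, the ratios \( T(N+1,1)/T(N,1) \) are
weakly decreasing, so they have a limit \( r(H)\ge1 \). By \eqref{eq:sum},
\begin{equation}\label{eq:rate}
  T(N,1)=h_0[H]+\dots+h_N[H],\qquad r(H)=\lim_{N\to\infty}T(N,1)^{1/N}.
\end{equation}
By \eqref{eq:transpose}, \( H^* \) is also positive, and
\( r(H^*)=\lim_M T(1,M)^{1/M} \). We first treat the case \( r(H)=r(H^*)=1 \),
and then reduce the general case to it.

\subsection{Dispersion of mass}

The next proposition shows that the mass \( m \) cannot stay concentrated at a
few points of the antidiagonals.

\begin{prop}\label{prop:disp}
  Suppose that \( H \) is positive and \( r(H)=r(H^*)=1 \). For every
  \( \delta>0 \), the number of pairs \( (N,M) \) with \( 0\le N,M<n \) and
  \( \psi_{N,M}>\delta \) is \( o(n) \) as \( n\to\infty \).
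\end{prop}
\begin{proof}
  Let \( F=\log T \), which vanishes on both axes, and define
  \begin{align*}
    F_1(N,M)&=F(N+1,M)-F(N,M),& A(N,M)&=F_1(N-1,M)-F_1(N,M),\\
    F_2(N,M)&=F(N,M+1)-F(N,M),& B(N,M)&=F_2(N,M-1)-F_2(N,M),
  \end{align*}
  and
  \[
    C(N,M)=F_1(N,M+1)-F_1(N,M)=F_2(N+1,M)-F_2(N,M).
  \]
  These five functions are nonnegative by the monotonicity of \( T \) and
  Lemma~\ref{lem:bilinear}. By \eqref{eq:psi},
  \( C(N,M)=\log(1+\psi_{N,M}) \). For \( N,M\ge1 \), Lemma~\ref{lem:bilinear}
  gives the equation
  \begin{equation}\label{eq:MA}
    \bigl(e^{A(N,M)}-1\bigr)\bigl(e^{B(N,M)}-1\bigr)
    =\bigl(1-e^{-C(N-1,M)}\bigr)\bigl(1-e^{-C(N,M-1)}\bigr).
  \end{equation}
  Indeed, both sides are equal to
  \[
    \frac{U(N,M+1)\,U(N+1,M)\,V(N,M-1)\,V(N-1,M)}{T(N+1,M)\,T(N-1,M)\,T(N,M+1)\,T(N,M-1)}.
  \]
  Applying \( x\le e^x-1 \) on the left of \eqref{eq:MA} and
  \( xy\le(x^2+y^2)/2 \) on the right, we get
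  \begin{equation}\label{eq:AB}
    \sum_{1\le N,M<n}AB\le\sum_{0\le N,M<n}(1-e^{-C})^2.
  \end{equation}

  Next we sum by parts. Since \( F_1(N,0)=0 \) and
  \( C(N,M-1)-C(N,M)=B(N+1,M)-B(N,M) \), we have
  \[
    \sum_{M=0}^{n-1}C(N,M)^2=F_1(N,n)\,C(N,n-1)
    +\sum_{M=1}^{n-1}F_1(N,M)\bigl(B(N+1,M)-B(N,M)\bigr).
  \]
  Summing by parts over \( 0\le N<n \), with \( B(0,M)=0 \), gives
  \begin{multline}\label{eq:parts}
    \sum_{0\le N,M<n}C^2-\sum_{1\le N,M<n}AB\\
    =\sum_{N=0}^{n-1}F_1(N,n)\,C(N,n-1)+\sum_{M=1}^{n-1}F_1(n-1,M)\,B(n,M).
  \end{multline}
  The function \( F_1 \) is weakly decreasing in \( N \) and weakly increasing in
  \( M \). So the right hand side of \eqref{eq:parts} is at most
  \[
    F_1(0,n)\,F_2(n,n-1)+F_1(n-1,n)\,F_2(n,0).
  \]
  Here \( F_1(0,n)=F(1,n) \) and \( F_2(n,0)=F(n,1) \). Since \( F \) is concave in
  each variable, \( F_2(n,n-1) \) and \( F_1(n-1,n) \) are at most
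  \( F(n,n)/n \). By Proposition~\ref{prop:factor}(1),
  \[
    F(n,n)=\sum_{0\le N,M<n}C\le\sum_{0\le N,M<n}\psi_{N,M}\le2nm.
  \]
  Combining these bounds with \eqref{eq:AB} and \eqref{eq:parts}, we obtain
  \[
    \sum_{0\le N,M<n}\bigl(C^2-(1-e^{-C})^2\bigr)\le2m\bigl(F(1,n)+F(n,1)\bigr).
  \]
  The right hand side is \( o(n) \) by hypothesis. The function
  \( x^2-(1-e^{-x})^2 \) is positive and increasing for \( x>0 \), so the
  proposition follows.
\end{proof}

\subsection{The continuous part}

\begin{thm}\label{thm:cont}
  If \( H \) is positive and \( r(H)=r(H^*)=1 \), then \( H=H_\sigma \) for a
  finite positive measure \( \sigma \) on \( [0,1] \).
\end{thm}
\begin{proof}
  Call the polynomials \( u^i(1-u)^j \), \( i,j\ge0 \), \emph{basic}. By
  Hausdorff's theorem \cite[Section~VII.3]{Feller}, a linear functional on
  \( \RR[u] \) that is nonnegative on all basic polynomials is integration against
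  a finite positive measure \( \sigma \) on \( [0,1] \). If this applies to
  \( p\mapsto\res{p\log H} \), then \( \log H=\int d\sigma(s)/(u-s) \). So it
  suffices to show that \( \res{p\log H}\ge0 \) for each basic \( p \).

  Fix \( K\ge0 \) and \( 0<\delta\le1 \). By Proposition~\ref{prop:disp}, there is
  an \( n\ge2K \) such that \( \psi_{N,M}\le\delta \) whenever
  \( n-K\le N+M\le n \). Below, the constants in \( O(\delta) \) depend only on
  \( K \) and \( m \). We claim that, for \( p \) basic of degree \( k\le K \),
  \begin{equation}\label{eq:claim}
    \res{pS_{N,M}}\ge-O(\delta)\qquad\mbox{if } n-K+k\le N+M\le n.
  \end{equation}
  For \( k=0 \) the left hand side is \( 1 \). Suppose that \( k\ge1 \). Then
  \( p=uq \) or \( p=(1-u)q \) with \( q \) basic of degree \( k-1 \). By
  Proposition~\ref{prop:factor}(2) and (4), the denominators
  \( 1+\varepsilon S \) and \( 1+\psi S \) in \eqref{eq:S1} and \eqref{eq:S2}
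  change the coefficients that we need by \( O(\delta) \). Since \( \res{q}=0 \),
  we obtain
  \begin{align*}
    \res{uq\,S_{N,M}}&=c_{N,M}\res{qS_{N-1,M}}+O(\delta),\\
    \res{(1-u)q\,S_{N,M}}&=d_{N,M}\res{qS_{N,M-1}}+O(\delta).
  \end{align*}
  If \( M=0 \), the first term on the right of the second line is absent. If
  \( N=0 \), the left hand side of the first line is zero, because
  \( uS_{0,M}=1+O(u^{-M-1}) \) and \( \deg q<M \). Since \( c_{N,M} \) and
  \( d_{N,M} \) lie in \( [0,1+m] \), the claim follows by induction on \( k \).

  Now let \( p \) be basic of degree \( K \). By Proposition~\ref{prop:factor}(1)
  and (4), and by \eqref{eq:claim},
  \[
    \res{p\log H}=\sum_{N+M=n}\psi_{N,M}\bigl(\res{pS_{N,M}}+O(\delta)\bigr)
    \ge-m\cdot O(\delta).
  \]
  Letting \( \delta\to0 \) completes the proof.
\end{proof}

\subsection{Removal of poles}\label{sec:poles}

\begin{lem}\label{lem:pole}
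  If \( H \) is positive and \( r=r(H) \), then \( H\,(u-r)/(u-1) \) is positive.
\end{lem}
\begin{proof}
  We may assume that \( r>1 \). By \eqref{eq:rate},
  \( h_N[H]/T(N,1)\to1-1/r>0 \). Hence \( h_N[H]>0 \) for large \( N \), and
  \( h_{N+1}[H]/h_N[H]\to r \). Let \( \lambda\in\Par_n \), and apply
  \eqref{eq:JT} to the partition \( (N,\lambda_1,\dots,\lambda_n) \) for large
  \( N \). The first row is \( (h_N[H],\dots,h_{N+n}[H]) \). After division by
  \( h_N[H] \), it tends to \( (1,r,\dots,r^n) \), while the other rows do not
  depend on \( N \). In the limiting matrix, replace the polynomials
  \( 1,u,\dots,u^n \) that index the columns by
  \( 1,(u-r),(u-r)u,\dots,(u-r)u^{n-1} \). The first row becomes
  \( (1,0,\dots,0) \), and we get
  \[
    0\le\lim_{N\to\infty}\frac{g_{(N,\lambda_1,\dots,\lambda_n)}[H]}{h_N[H]}
    =g_\lambda\Bigl[H\,\frac{u-r}{u-1}\Bigr].\qedhere
  \]
\end{proof}

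\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Section~\ref{sec:exist}, we only need to show that a positive series \( H \)
  equals \( H_\xi \) for an admissible \( \xi \). We use the following consequence
  of \eqref{eq:rate} and Proposition~\ref{prop:exist}: if \( H' \) and
  \( H'H_\xi \) are positive and \( \xi \) is admissible, then
  \( r(H')\le r(H'H_\xi) \).

  Let \( H^{(0)}=H \), and define recursively
  \[
    a_i=r(H^{(i-1)})-1,\qquad H^{(i)}=H^{(i-1)}\,\frac{u-1-a_i}{u-1}.
  \]
  By Lemma~\ref{lem:pole}, each \( H^{(i)} \) is positive. In particular,
  \( h_1[H^{(i)}]=h_1[H]-a_1-\dots-a_i\ge0 \), so \( \sum a_i<\infty \). Hence
  \( H^{(i)} \) converges coefficientwise to a positive series \( H' \), and
  \( H^{(i)}=H'\prod_{j>i}H_{\Leb[1,1+a_j]} \). It follows that
  \( r(H')\le1+a_{i+1} \) for all \( i \), so \( r(H')=1 \).

  Apply the same procedure to \( (H')^* \), and transpose back. The map
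  \( H\mapsto H^* \) is a multiplicative involution that sends
  \( H_{\Leb[1,1+b]} \) to \( H_{\Leb[-b,0]} \). So we obtain
  \( H'=H''\prod_iH_{\Leb[-b_i,0]} \), where \( \sum b_i<\infty \), the series
  \( H'' \) is positive, and \( r((H'')^*)=1 \). We also have
  \( r(H'')\le r(H')=1 \). By Theorem~\ref{thm:cont}, \( H''=H_\sigma \) for a
  measure \( \sigma \) on \( [0,1] \).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:canonical}]
  Let \( \kappa=\beta-\alpha \). By \eqref{eq:affine}, \( H \) is nonnegative on
  all \( g_\lambda^{[\alpha,\beta]} \) if and only if \( H(\alpha+\kappa u) \) is
  positive. Moreover, \( H_\xi(\alpha+\kappa u)=H_{\xi'}(u) \), where \( \xi' \) is
  \( \kappa^{-1} \) times the image of \( \xi \) under
  \( s\mapsto(s-\alpha)/\kappa \). The map \( \xi\mapsto\xi' \) is a bijection from
  \( [\alpha,\beta] \)-admissible measures to admissible measures.
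\end{proof}

\begin{remark}\label{rem:ET}
  Suppose that \( \rho(s_\lambda)\ge0 \) for all \( \lambda \). The polynomials
  \( g_\lambda^{[0,\beta]} \) are Schur-positive for \( \beta>0 \)
  \cite[Theorem~1.5]{HJKSS}. So \( \rho=\rho_\xi \) for a measure \( \xi \) that is
  \( [0,\beta] \)-admissible for every \( \beta>0 \). Then \( \xi \) has a weakly
  decreasing integer-valued density on \( (0,\infty) \), and therefore
  \( \xi=\gamma\delta_0+\sum_i\Leb[0,a_i]+\sum_i\Leb[-b_i,0] \). This is
  \eqref{eq:ET}, so we recover the difficult direction of the Edrei--Thoma
  theorem.
\end{remark}

\section{The Martin boundary of the corner growth model}\label{sec:martin}

Fix \( \theta\in\RR \) and let \( q(\lambda)=\theta+\ad(\lambda) \). The equation
\( L\varphi=\theta\varphi \) reads
\begin{equation}\label{eq:eigen}
  \sum_{\nu=\lambda+\square}\varphi(\nu)=q(\lambda)\,\varphi(\lambda).
\end{equation}
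If a nonnegative solution vanishes at \( \lambda \), then it vanishes at every
\( \nu\supseteq\lambda \). Let \( \EE_\theta \) be the set of nonnegative solutions
with \( \varphi(\emptyset)=1 \). By \eqref{eq:eigen}, this convex set is compact
in the topology of pointwise convergence.

We identify a function \( \varphi \) on partitions with the linear functional
\( \Phi \) on \( \Lambda \) given by \( \Phi(g_\lambda)=\varphi(\lambda) \). By
Lemma~\ref{lem:pieri}, equation \eqref{eq:eigen} is equivalent to
\begin{equation}\label{eq:h1}
  \Phi(h_1f)=(\theta+1)\,\Phi(f)\qquad(f\in\Lambda).
\end{equation}
The main step is the following replacement for the ring theorem.

\begin{thm}\label{thm:ring}
  If \( \theta>-1 \) and \( \varphi \) is an extreme point of \( \EE_\theta \),
  then \( \Phi \) is multiplicative.
\end{thm}

Let \( p_t(\lambda,\nu) \) be the transition probability of the corner growth
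model. For \( t>0 \) and a partition \( \nu \), define
\( \varphi_{\nu,t}(\lambda)=p_t(\lambda,\nu)/p_t(\emptyset,\nu) \), and let
\( \Phi_{\nu,t} \) be the corresponding functional. To prove
Theorem~\ref{thm:ring}, we show that \( \Phi \) is a limit of such functionals and
that these satisfy Giambelli's identity.

\begin{lem}\label{lem:limit}
  Under the hypotheses of Theorem~\ref{thm:ring}, \( \varphi \) is a pointwise
  limit of functions \( \varphi_{\nu,t} \).
\end{lem}
\begin{proof}
  Consider the continuous-time chain on \( \{\lambda:\varphi(\lambda)>0\} \) that
  jumps from \( \lambda \) to \( \nu=\lambda+\square \) at rate
  \( \varphi(\nu)/\varphi(\lambda) \). Its total jump rate at \( \lambda \) is
  \( q(\lambda)>0 \). Comparing the densities of trajectories shows that its
  transition probabilities are
  \( e^{-\theta t}p_t(\lambda,\nu)\varphi(\nu)/\varphi(\lambda) \). Let \( Y_n \) be
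  the state of size \( n \) that it visits, and let \( Z_n \) be the time at which
  it leaves \( Y_n \). Write \( \PP_\lambda \) for its law when started at
  \( \lambda \).

  We first show that the tail \( \sigma \)-field of \( (Y_n) \) is trivial under
  \( \PP_\emptyset \). Suppose that a tail event \( A \) has
  \( 0<\PP_\emptyset(A)<1 \). Put
  \( \varphi_A(\lambda)=\varphi(\lambda)\PP_\lambda(A)/\PP_\emptyset(A) \), with
  value zero where \( \varphi \) vanishes. Then \( \varphi_A\in\EE_\theta \), and
  \( \varphi \) is a proper convex combination of \( \varphi_A \) and
  \( \varphi_{A^c} \). Hence \( \varphi_A=\varphi \). This makes \( A \)
  independent of every \( (Y_0,\dots,Y_n) \), and so of itself, a contradiction.

  Fix \( \lambda \) with \( \varphi(\lambda)>0 \). By reverse martingale
  convergence, \( \PP_\emptyset(Y_{|\lambda|}=\lambda\mid Y_n) \) converges in
  \( L^1 \) to \( \PP_\emptyset(Y_{|\lambda|}=\lambda)>0 \). Equivalently, the total
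  variation distance between the laws of \( Y_n \) under \( \PP_\lambda \) and
  \( \PP_\emptyset \) tends to zero.

  We claim that the same is true of the pair \( (Y_n,Z_n) \). Given
  \( \delta>0 \), choose \( k \) and couple the two chains so that their states
  \( Y_k \) agree with probability at least \( 1-\delta \). On that event, let them
  share all later \( Y_j \). Condition on the two paths and on the two times
  \( t',t'' \) of arrival at \( Y_k \). Then the two values of \( Z_n \) are
  distributed as \( t'+W_n \) and \( t''+W_n \), where \( W_n \) is a sum of
  independent exponential variables with rates \( q(Y_k),\dots,q(Y_n) \). The
  density of \( W_n \) is log-concave, and its variance satisfies
  \[
    v_n=\sum_{j=k}^nq(Y_j)^{-2}\ge\sum_{j=k}^n\bigl(\theta+1+\sqrt{2j}\bigr)^{-2}
    \longrightarrow\infty.
  \]
  A log-concave density with variance \( v_n \) is unimodal and bounded by
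  \( v_n^{-1/2} \) \cite[Lemma~5.5]{LV}. So the total variation distance between
  the laws of \( t'+W_n \) and \( t''+W_n \) is at most
  \( |t'-t''|\,v_n^{-1/2} \), which tends to zero. The claim follows by dominated
  convergence, since \( \delta \) is arbitrary.

  Under \( \PP_\lambda \), the pair \( (Y_n,Z_n) \) has density
  \( q(\nu)e^{-\theta t}p_t(\lambda,\nu)\varphi(\nu)/\varphi(\lambda) \) at
  \( (\nu,t) \). The ratio of this density to the one under \( \PP_\emptyset \) is
  \( \varphi_{\nu,t}(\lambda)/\varphi(\lambda) \). The claim therefore says that
  \( \varphi_{Y_n,Z_n}(\lambda)\to\varphi(\lambda) \) in \( L^1(\PP_\emptyset) \).
  This also holds if \( \varphi(\lambda)=0 \), because then
  \( \lambda\not\subseteq Y_n \) and \( \varphi_{Y_n,Z_n}(\lambda)=0 \). Along a
  subsequence, the convergence holds almost surely for all \( \lambda \) at once.
\end{proof}

Fix \( n\ge1 \), and let \( f\mapsto\tilde f \) be the algebra automorphism of
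\( \Lambda \) defined by \( \tilde f[H]=f[HJ^{n-1}] \). It preserves the
filtration by degree, and \( \tilde h_1=h_1+n-1 \).

\begin{lem}\label{lem:giambelli}
  Let \( \mu\in\Par_n \) have Frobenius coordinates
  \( (x_1,\dots,x_k\mid y_1,\dots,y_k) \). Then
  \[
    \Phi_{\nu,t}(\tilde s_\mu)
    =\det\bigl(\Phi_{\nu,t}(\tilde s_{(x_i\mid y_j)})\bigr)_{i,j=1}^k.
  \]
\end{lem}
\begin{proof}
  Define a linear map \( \Psi:\bigwedge^n\RR[u]\to\Lambda \) by
  \[
    \Psi(f_1\wedge\dots\wedge f_n)[H]
    =\det\left(\res{H\,(u-1)^{1-n}u^{j-2}f_i}\right)_{i,j=1}^n.
  \]
  For \( \lambda\in\Par_n \), let
  \( v_\lambda=\bigwedge_{i=1}^nu^{\lambda_i}(u-1)^{n-i} \). By triangularity, the
  \( v_\lambda \) form a basis of \( \bigwedge^n\RR[u] \). By \eqref{eq:JT} and the
  classical Jacobi--Trudi formula,
  \[
    \Psi(v_\lambda)=g_\lambda,\qquad
    \Psi\bigl(u^{\mu_1+n-1}\wedge\dots\wedge u^{\mu_n}\bigr)=\tilde s_\mu.
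  \]

  Take \( n'\ge n \) with \( n'>\ell(\nu) \). The first \( n' \) rows of the corner
  growth model form a TASEP with \( n' \) particles. Sch\"utz's formula
  \cite{Schutz} gives, for \( \lambda\in\Par_n \),
  \[
    p_t(\lambda,\nu)=\det\left(\frac1{2\pi\mathrm i}\oint_{|u|=2}
      e^{t(u-1)}u^{\lambda_i-\nu_j-1}(u-1)^{j-i}\,du\right)_{i,j=1}^{n'}.
  \]
  The last \( n'-n \) rows do not depend on \( \lambda \). They are linearly
  independent because \( p_t(\emptyset,\nu)>0 \). Eliminating them by column
  operations, we find linear functionals \( l_1,\dots,l_n \) on \( \RR[u] \) such
  that
  \[
    \varphi_{\nu,t}(\lambda)=\det\bigl(l_j(u^{\lambda_i}(u-1)^{n-i})\bigr)_{i,j=1}^n
    \qquad(\lambda\in\Par_n).
  \]
  Thus \( \Phi_{\nu,t}\circ\Psi=l_1\wedge\dots\wedge l_n \), since the two sides
  agree on every \( v_\lambda \). In particular,
  \( \Phi_{\nu,t}(\tilde s_\mu)=\det(l_j(u^{\mu_i+n-i})) \). These numbers are the
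  maximal minors of one matrix, and the minor for \( \mu=\emptyset \) is \( 1 \).
  The lemma is now Giambelli's identity for minors. To see it, make the block for
  \( \mu=\emptyset \) an identity matrix by column operations, and expand along
  the rows taken from that block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
  Fix \( n \) and put \( \Phi'(f)=\Phi(\tilde f) \). By Lemmas~\ref{lem:limit} and
  \ref{lem:giambelli}, the numbers \( \Phi'(s_\mu) \), \( \mu\in\Par_n \), satisfy
  Giambelli's identity. By \eqref{eq:h1}, \( \Phi'(h_1f)=\Phi'(h_1)\Phi'(f) \) for
  all \( f \). Let \( \rho \) be the specialization with
  \( \rho(h_k)=\Phi'(h_k) \) for all \( k \).

  We show by induction on \( k\le n \) that \( \Phi'(s_\mu)=\rho(s_\mu) \) whenever
  \( |\mu|=k \). This is clear for \( k\le1 \), so let \( k\ge2 \). If \( \mu \) is
  not a hook, then Giambelli's identity expresses both sides by the same
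  polynomial in the values on smaller hooks. If \( \mu=(k) \), the equality holds
  by definition. For a hook \( (x\mid y) \) of size \( k-1 \), the functionals
  \( \Phi' \) and \( \rho \) agree on \( h_1s_{(x\mid y)} \). This product is
  \( s_{(x+1\mid y)}+s_{(x\mid y+1)} \) plus at most one Schur function of nonhook
  shape. By induction on \( y \), the two functionals agree on all hooks of size
  \( k \).

  Hence \( \Phi(ff')=\Phi(f)\Phi(f') \) whenever \( \deg f+\deg f'\le n \). Since
  \( n \) is arbitrary, \( \Phi \) is multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:martin}]
  A nonzero solution \( \varphi\ge0 \) has \( \varphi(\emptyset)>0 \) and
  \( \varphi((1))=(\theta+1)\varphi(\emptyset) \), so \( \theta\ge-1 \). If
  \( \theta=-1 \), then \( \varphi \) is supported on \( \emptyset \), which
  corresponds to \( \xi=0 \).

  Let \( \theta>-1 \). By Theorem~\ref{thm:main} and \eqref{eq:h1}, the
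  multiplicative elements of \( \EE_\theta \) are exactly the \( \rho_\xi \) with
  \( \xi\in\Xi_{\theta+1} \). They form a nonempty closed subset of
  \( \EE_\theta \), so \( \Xi_{\theta+1} \) is compact. By
  Theorem~\ref{thm:ring}, this subset contains all extreme points. By the
  Krein--Milman theorem, every element of \( \EE_\theta \) is the barycenter of a
  probability measure \( \omega \) on \( \Xi_{\theta+1} \). Conversely, every such
  barycenter lies in \( \EE_\theta \).

  The barycenter determines \( \int\rho_\xi(f)\,d\omega(\xi) \) for all
  \( f\in\Lambda \). The functions \( \xi\mapsto\rho_\xi(f) \) form a unital algebra
  that separates points, so \( \omega \) is unique by the Stone--Weierstrass
  theorem. In particular, every \( \rho_\xi \) with \( \xi\in\Xi_{\theta+1} \) is an
  extreme point.
\end{proof}

\section{Further study}\label{sec:further}

Our results cover the refined polynomials of \cite{HJKSS} only for constant
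parameter sequences. Formula \eqref{eq:JT} has a direct analogue in general, with
the powers of \( u-\alpha \) and \( u-\beta \) replaced by products of the factors
\( u-\alpha_j \) and \( u-\beta_i \). We have not extended equation \eqref{eq:MA}
to that setting.

\begin{problem}
  Classify the specializations that are nonnegative on all
  \( g_\lambda(\vx;\va,\vb) \) when \( \sup_j\alpha_j<\inf_i\beta_i \). Deduce the
  Martin boundary of the corner growth model with rates depending on the row and
  the column.
\end{problem}

For Young's lattice, the parameters in \eqref{eq:ET} are the asymptotic row and
column frequencies of the growing partition \cite{VK}. The proof of
Lemma~\ref{lem:limit} shows that \( \xi \) is almost surely determined by the
long-time behavior of the Doob transform, but it gives no geometric description.

\begin{problem}
  Find the limit shape and the fluctuations of the Doob transform of the corner
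  growth model associated with \( \xi \), and read off the measure \( \sigma \)
  from them.
\end{problem}

\begin{problem}
  Determine the nonnegative eigenfunctions of the partially asymmetric exclusion
  process with step initial condition.
\end{problem}

\end{document}
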